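\RequirePackage{amsmath,amssymb}
\documentclass{llncs}
\usepackage{tikz}
\tikzset{pth/.style={thick,<->,>=stealth}}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\spnewtheorem{Claim}{Claim}{\itshape}{\rmfamily}

\title{Five Colors for Contact Graphs\\ of Monotone Paths on a Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Deniz, Galby, Munaro and Ries proved that contact graphs of paths on a grid
(CPG graphs) are 6-colorable, and asked whether five colors suffice when every
path has at most one bend. We lower the bound to five, for list coloring and for
any number of bends, when the paths are monotone and, more generally, when the
representation can be swept. This is best possible: there are CPG graphs without
bends that are not 4-choosable, and {\sc 4-Colorability} is
$\mathsf{NP}$-complete for monotone paths with one bend. If no four paths meet,
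five colors also suffice for any three of the four one-bend shapes. For arbitrary
one-bend representations we prove the sharp bound $3n-4$ on the number of edges,
but the coloring question remains open.
\end{abstract}

\section{Introduction}

Asinowski et al.~\cite{asinowski} started the study of graphs whose vertices are
paths on a grid, two of them being adjacent when they share a grid-point. If the
paths must have disjoint interiors, one obtains contact representations. Aerts and
Felsner~\cite{aerts} examined a variant that only produces planar graphs. The
general case is due to Deniz, Galby, Munaro and Ries~\cite{deniz}, who called the
resulting graphs \textit{CPG graphs}, and \textit{$B_k$-CPG graphs} when no path
has more than $k$ bends. Already $B_0$-CPG graphs can be nonplanar.

Deniz et al.\ showed that six colors suffice for every CPG graph and four for every
$B_0$-CPG graph. The graph $K_6$ can be represented with two bends but not with
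one, which led them to ask whether $B_1$-CPG graphs are 5-colorable. Later work on
the class has dealt with the bend hierarchy, with recognition and with other
hardness results~\cite{champseix,sun}. We know of no improvement of the coloring
bounds.

Contact systems of curves with at most $k$ curves through a point have also been
colored. Hlin\v{e}n\'y~\cite{hlineny} needs $2k$ colors for one-sided systems, and
Esperet, Gon\c{c}alves and Labourel~\cite{esperet} need $k+5$ colors for segments.
On a grid we have $k=4$, and both bounds exceed six. Five colors were known to
suffice, even from lists, for planar graphs~\cite{thomassen} and for line graphs of
simple graphs of maximum degree four~\cite{juvan}.

Here we restrict the directions of the paths rather than the number of their bends.
Our main result is that a CPG graph is 5-choosable if its paths only move right and
up or, more generally, if its representation is \textit{sweepable} (see
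Section~\ref{sec:sweep}). This covers all $B_0$-CPG graphs and all one-bend
representations whose bends have the shapes $\ulcorner$ and $\lrcorner$. We show
that the largest choice number of a $B_0$-CPG graph is exactly five, and that {\sc
4-Colorability} is $\mathsf{NP}$-complete in $B_1$-CPG. When no four paths meet, we
can either save one more color or allow a third shape (see Section~\ref{sec:hooks}).
We also give a sharp bound on the number of edges of a $B_1$-CPG graph (see
Section~\ref{sec:structure}). We stress that the question of Deniz et al.\ is
answered here only for the subclasses just described.

The coloring bounds rest on the polynomial method of Alon and
Tarsi~\cite{alon,alontarsi}, which Zhu~\cite{zhu} applied to planar graphs. The idea
of replacing a factor $x-y$ of the graph polynomial by $x^m-y^m$ appears in the work
of Kozik and Podkanowicz~\cite{kozik}. We use it for all the paths through a point at
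once.

\section{Preliminaries}
\label{sec:prelim}

All graphs are finite and simple. A graph is \textit{$k$-choosable} if, whenever each
vertex is given a list of $k$ colors, it has a proper coloring in which each vertex
takes a color from its list. Such a graph is $k$-colorable.

We use Cartesian coordinates, and write $p<q$ if $p\neq q$ and neither coordinate of
$p$ exceeds that of $q$. A path on the grid has at least one grid-edge and visits no
point twice. Its \textit{interior} is what remains after removing its two endpoints. A
\textit{CPG representation} of $G=(V,E)$ is a family $(P_v)_{v\in V}$ of paths with
pairwise disjoint interiors such that $uv\in E$ exactly when $P_u$ and $P_v$ meet. No
grid-edge is used twice, so a point lies on at most four paths. A point lying on at
least two paths is a \textit{contact point}, and it is an endpoint of one of them. As
in~\cite{deniz}, a contact point at which all four grid-edges are used is of
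\textit{type I} if it lies on four paths, and of \textit{type II} if it is interior to
one path and an endpoint of two others.

A path is \textit{monotone} if it can be traversed, from its \textit{initial} endpoint
to its \textit{terminal} endpoint, by moving only right and up. A representation is
monotone if all its paths are. A representation is \textit{sweepable} if its paths can
be directed so that the grid-edges they use form a digraph without directed cycles in
which all in-degrees and out-degrees are at most two.

\begin{observation}
\label{obs:oneway}
Monotone representations are sweepable. So are the one-bend representations in which
no column contains both a bend of shape $\ulcorner$ or $\lrcorner$ and a bend of shape
$\llcorner$ or $\urcorner$.
\end{observation}

Indeed, direct all rows to the right. Direct a column downwards if it contains a bend
of shape $\llcorner$ or $\urcorner$, and upwards otherwise. Every path becomes a directed
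path, and every grid-point has two incoming and two outgoing grid-edges. A directed cycle
could not use a horizontal grid-edge, so there is none.

We will apply the Combinatorial Nullstellensatz.

\begin{theorem}[Alon~\cite{alon}]
\label{thm:cn}
Let $F\in\mathbb{R}[x_1,\dots,x_n]$ have degree $t_1+\dots+t_n$ and a nonzero
coefficient at $x_1^{t_1}\cdots x_n^{t_n}$. If $S_1,\dots,S_n\subseteq\mathbb{R}$ and
$|S_i|>t_i$ for all $i$, then $F$ is nonzero at some point of
$S_1\times\dots\times S_n$.
\end{theorem}

By the monomials of a polynomial we mean those with a nonzero coefficient. Fix a
representation and a variable $x_v$ for each vertex $v$. A \textit{local polynomial} at a
point $p$ is a homogeneous polynomial in the variables $x_v$ with $p\in P_v$ that vanishes
whenever two of these variables are equal.

\begin{observation}
\label{obs:local}
Let a local polynomial $F_p$ be given at each point $p$ that is an endpoint of some path.
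If $\prod_p F_p$ has a monomial in which all exponents are at most $k-1$, then $G$ is
$k$-choosable.
\end{observation}

Indeed, regard the colors as real numbers. The product is homogeneous, so by
Theorem~\ref{thm:cn} it is nonzero for some choice of colors from the lists. Paths with a
common point then have distinct colors.

Most of our local polynomials are built from the determinants
\[
\Delta_{e_1,\dots,e_j}(y_1,\dots,y_j)=\det\bigl(y_r^{e_s}\bigr)_{1\le r,s\le j},
\qquad 0\le e_1<\dots<e_j .
\]
Such a determinant is homogeneous and vanishes when two variables are equal. Its monomials
correspond to the ways of distributing the exponents $e_1,\dots,e_j$ among the variables,
and their coefficients are $\pm1$.

\section{Structural Properties of CPG Representations}
\label{sec:structure}

We begin with a bound that holds for all one-bend representations. It sharpens the
inequality $2|E|\le 6|V|-1$ of~\cite{deniz}, and it replaces the case analysis used there
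to show that $K_6$ is not $B_1$-CPG.

\begin{theorem}
\label{thm:edges}
A $B_1$-CPG graph on $n\ge2$ vertices has at most $3n-4$ edges. This is attained whenever
$14$ divides $n$.
\end{theorem}

\begin{proof}
The case $n=2$ is clear, and a vertex of degree at most 3 can be removed by induction. So
assume that all degrees are at least 4. Then every path has at least two contact points, and
by shortening the paths we may assume that every endpoint is a contact point.

If a grid-point $p$ lies on $j$ paths and is an endpoint of $e$ of them, let
$\delta(p)=\frac32e-\binom j2$. There are $2n$ endpoints, counted with multiplicity, so
\[
|E|\le 3n-\sum_p\delta(p).
\]
If $p$ is interior to a path, then $j=e+1\le3$ and $\delta(p)\ge0$. Call $p$ a \textit{peak}
if it lies on some path and is interior to none. A peak has $j=e=2$, $3$ or $4$, and
accordingly $\delta(p)=2$, $\frac32$ or $0$.

Let $B$ be the bounding rectangle of the representation. It is nondegenerate, as otherwise
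all degrees would be at most 2. We claim that each side of $B$, say the top one, contains a
peak. Since every endpoint is a contact point, some grid-edge of this side is used. Take a
maximal interval of the side that is covered by paths. It is the union of the horizontal
segments of $m\ge1$ paths, and these segments have $m+1$ distinct ends. If one of these ends
is interior to a path, then it is the bend of one of the $m$ paths. Hence at least one of the
ends is a peak.

A peak on the boundary of $B$ has $e\le3$ and so $\delta\ge\frac32$. If it lies on two sides,
then $e=2$ and $\delta=2$. Therefore $\sum_p\delta(p)\ge4$.

The representation on the left of Fig.~\ref{fig:examples} has 14 paths, no two of which meet
twice. It has six points of type I and two further contact points, at opposite corners, so its
graph has 38 edges. Place $k$ copies along a diagonal so that consecutive copies share such a
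corner. The resulting graph has $14k$ vertices and $38k+4(k-1)=42k-4$ edges. \qed
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.65]
\foreach \a/\b in {1/0,0/1}{
\begin{scope}[cm={\a,\b,\b,\a,(0,0)}]
\draw[pth] (0,0)--(-1,0)--(-1,4);
\draw[pth] (-1,4)--(2,4)--(2,3);
\draw[pth] (0,0)--(0,2)--(1,2);
\draw[pth] (1,2)--(1,3)--(2,3);
\draw[pth] (1,2)--(2,2);
\draw[pth] (2,2)--(2,3);
\end{scope}}
\draw[pth] (1,2)--(1,1)--(2,1);
\draw[pth] (2,3)--(3,3)--(3,2);
\end{tikzpicture}
\hspace{.8cm}
\begin{tikzpicture}
\draw[pth] (0,0)--(2,0)--(2,2);
\draw[pth] (0,0)--(0,1)--(1,1);
\draw[pth] (1,0)--(1,1);
\draw[pth] (1,1)--(2,1);
\draw[pth] (1,1)--(1,2)--(2,2);
\end{tikzpicture}
\hspace{.8cm}
\begin{tikzpicture}[scale=.55]
\foreach \r in {0,180}{
\begin{scope}[rotate around={\r:(3,4)}]
\draw[pth] (0,0)--(0,4)--(1,4);
\draw[pth] (0,0)--(1,0)--(1,2);
\draw[pth] (0,2)--(2,2);
\draw[pth] (1,2)--(1,4);
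\draw[pth] (1,1)--(2,1)--(2,2)--(3,2);
\draw[pth] (2,2)--(2,3)--(3,3);
\draw[pth] (3,2)--(3,3);
\draw[pth] (1,4)--(1,6)--(3,6)--(3,8)--(5,8);
\draw[pth] (1,4)--(2,4)--(2,5)--(3,5);
\end{scope}}
\draw[pth] (3,3)--(3,5);
\end{tikzpicture}
\caption{A one-bend representation with $3n-4$ edges (left), and monotone representations of
$K_5$ (middle) and of a graph of minimum degree 5 (right). Arrows mark endpoints.}
\label{fig:examples}
\end{figure}

The next lemma prepares Section~\ref{sec:hooks}. A \textit{hook} is a one-bend path of shape
$\urcorner$, and both its endpoints are called initial. Consider a representation by monotone
paths and hooks. A path containing a grid-point $p$ is \textit{new} at $p$ if $p$ is one of its
initial endpoints, and \textit{old} at $p$ otherwise. A new path uses the grid-edge above $p$ or
the one to its right, and an old path uses at least one of the other two. Thus at most two paths
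are new at $p$ and at most two are old. The following proof adapts the argument of Guibas and
Yao~\cite{guibas} for ordering disjoint objects in the plane.

\begin{lemma}
\label{lem:order}
If $G$ is represented by monotone paths and hooks, then $V$ has a linear order $\prec$ with the
following property. Let $P_u$ contain a point $p$ at which $P_v$ is new. Then $u\prec v$ holds
\emph{(a)} if $P_u$ is old at $p$, and \emph{(b)} if $P_u$ is a hook and $P_v$ is monotone.
\end{lemma}

\begin{proof}
The \textit{anchors} of a hook are its endpoints, the left one being its \textit{main} anchor. A
monotone path has one anchor, also called main, namely the midpoint of its first grid-edge. In
both (a) and (b), some anchor of $P_u$ is smaller, with respect to $<$, than some anchor of $P_v$.
It therefore suffices to show that every nonempty subfamily contains a path all of whose anchors
are minimal among the anchors of the subfamily. Removing such paths one by one gives the order.

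The lexicographically first anchor of the subfamily is minimal, and it is a main anchor. Among the
paths whose main anchor is minimal, choose a path $P$ whose main anchor $w$ is lowest. We are done
unless $P$ is a hook whose bottom endpoint $s$ is not minimal. In that case let $(x_0,y_0)$ be the
bend of $P$, and let $q=(x_1,y_1)$ be the lexicographically first anchor in
\[
D=\{(x,y): x\le x_0,\ y<y_0\}.
\]
Then $q$ is minimal, so $q\ne s$. As $q$ is lower than $w$, it is not a main anchor. Hence it is the
bottom endpoint of a hook $Q\ne P$. By the choice of $q$, the left endpoint of $Q$ is not in $D$, so
the bend of $Q$ has height at least $y_0$. Since $w$ is minimal, $q$ lies strictly to the right of
$w$. But then $(x_1,y_0)$ is interior to both $P$ and $Q$, a contradiction. \qed
\end{proof}

\section{Coloring Sweepable CPG Graphs}
\label{sec:sweep}

In this section we prove the main result, and then show in three ways that five cannot be replaced
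by four.

\begin{theorem}
\label{thm:main}
Every graph with a sweepable CPG representation is 5-choosable. In particular, this holds for
contact graphs of monotone paths with any number of bends.
\end{theorem}

\begin{proof}
Direct the paths as in the definition, and refine the grid by a factor of three. At each contact
point, turn every unused grid-edge into an additional path, and direct these paths so that the
point has in-degree and out-degree two. The other endpoint of an additional path lies on no further
path, so no directed cycle arises. It suffices to treat the enlarged graph. An endpoint now either
lies on a single path, or is of type II with one path ending and one starting there, or is of
type~I with two paths ending and two starting there.

List the endpoints as $p_1,\dots,p_N$ in a topological order of the digraph. After step $i$, a
vertex $v$ is \textit{open} if exactly one endpoint of $P_v$ is among $p_1,\dots,p_i$, and
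\textit{closed} if both are. In step $i$ we choose a local polynomial $F_i$ at $p_i$, and an integer
$t_v\le4$ for each path $P_v$ ending at $p_i$. Take the coefficient of
$\prod_{v\text{ closed}}x_v^{t_v}$ in $F_1\cdots F_i$, which is a polynomial in the variables of the
open vertices, and discard its monomials having an exponent of 5 or more. Call the result $Q_i$, so
that $Q_0=1$. We maintain the following property.
\begin{quote}
$(\ast)$\quad $Q_i\neq0$, and in every monomial of $Q_i$ the variable of every open vertex has
exponent 2 or 3.
\end{quote}

By the choice of the order, the paths that pass through $p_i$ or end there belong to vertices that
are open after step $i-1$, and the variables of the paths starting at $p_i$ do not occur in
$F_1\cdots F_{i-1}$. Multiplication never lowers an exponent. Hence $Q_i$ is obtained from
$Q_{i-1}F_i$ by taking the coefficient of $x_v^{t_v}$ for the paths $P_v$ ending at $p_i$ and then
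discarding as above. Assume that $Q_{i-1}$ satisfies $(\ast)$.

\smallskip\noindent\textit{Case 1: $p_i$ lies on a single path $P_v$.}
If $P_v$ starts at $p_i$, let $F_i=x_v^3$. If it ends there, let $F_i=1$ and let $t_v$ be any
exponent with which $x_v$ occurs in $Q_{i-1}$. In both cases $(\ast)$ is preserved.

\smallskip\noindent\textit{Case 2: $p_i$ is of type II.}
Say that $P_u$ passes through $p_i$, that $P_c$ ends there and that $P_a$ starts there. Choose
$j\in\{2,3\}$ such that the coefficient $R$ of $x_c^j$ in $Q_{i-1}$ is nonzero, and let
\[
F_i=\Delta_{0,\,4-j,\,3}(x_u,x_c,x_a),\qquad t_c=4 .
\]
The only way to write 4 as the sum of an element of $\{2,3\}$ and an element of $\{0,4-j,3\}$ is
$j+(4-j)$. So the coefficient of $x_c^4$ in $Q_{i-1}F_i$ is $\pm R\,(x_a^3-x_u^3)$. By $(\ast)$,
$x_u^2$ divides $R$, and therefore all monomials of $Rx_u^3$ are discarded. Thus
$Q_i=\pm Rx_a^3$, which satisfies $(\ast)$.

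\smallskip\noindent\textit{Case 3: $p_i$ is of type I.}
Say that $P_c$ and $P_d$ end at $p_i$ and that $P_a$ and $P_b$ start there. Let
$F_i=\Delta_{0,1,2,3}(x_c,x_d,x_a,x_b)$. Define the \textit{level} of a monomial to be the sum of the
exponents of $x_c$ and $x_d$. All monomials of $F_i$ have level at least 1, and the part of $F_i$ of
level 1 is
\[
\pm(x_c-x_d)(x_a^3x_b^2-x_a^2x_b^3).
\]
Let $\ell$ be the least level occurring in $Q_{i-1}$, and let $Q'$ be the part of $Q_{i-1}$ of level
$\ell$. The polynomial $(x_c-x_d)Q'$ is nonzero and its exponents are at most 4. So there are
$t_c,t_d\le4$ with $t_c+t_d=\ell+1$ such that the coefficient $R$ of $x_c^{t_c}x_d^{t_d}$ in
$(x_c-x_d)Q'$ is nonzero. Only the parts of least level of $Q_{i-1}$ and $F_i$ contribute to level
$\ell+1$ of their product. Hence
\[
Q_i=\pm R\,(x_a^3x_b^2-x_a^2x_b^3).
\]
The variables of the other open vertices still have exponents 2 or 3 in $R$, so $(\ast)$ holds.

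\smallskip
After step $N$ all vertices are closed, and $Q_N\ne0$ is the coefficient of $\prod_vx_v^{t_v}$ in
$F_1\cdots F_N$. Observation~\ref{obs:local} applies with $k=5$. The last assertion follows from
Observation~\ref{obs:oneway}. \qed
\end{proof}

\noindent\textit{Remark.} Five colors are needed for monotone paths with one bend, since these can
represent $K_5$. The theorem does not follow from degeneracy, because a monotone representation may
have minimum degree 5. Both examples are in Fig.~\ref{fig:examples}.

\medskip
Without bends, four colors suffice for ordinary coloring~\cite{deniz}. For list coloring, however,
Theorem~\ref{thm:main} is already tight in this case. As in Voigt's construction for planar
graphs~\cite{voigt}, we use one block for each coloring of a few fixed vertices.

\begin{proposition}
\label{prop:list}
Every $B_0$-CPG graph is 5-choosable, and some $B_0$-CPG graph is not 4-choosable.
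\end{proposition}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. For the second, take long horizontal paths
$X$, $Y$, $Z$ at heights $2$, $0$, $-2$, with disjoint lists of size four that avoid the colors
$1,\dots,5$. For each of their 64 colorings $(\alpha,\beta,\gamma)$ we add a block, the blocks being
placed side by side and disjoint (see Fig.~\ref{fig:gadgets}).

A block uses three columns at distance two from one to the next. In the $i$th of them, a vertical path
$U_i$ with list $\{\alpha,\beta,1,2\}$ joins $Y$ to $X$, and a vertical path $W_i$ with list
$\{\beta,\gamma,1,2\}$ joins $Y$ to $Z$. This creates four square cells. In each cell, four paths join
the center to the four sides, and the list of each consists of $3,4,5$ and one extra color. These paths
form a $K_4$, so the four sides cannot all have the respective extra colors. For paths ending on $X$,
$Y$, $Z$, the extra color is $\alpha$, $\beta$, $\gamma$ respectively. For the left and right paths of
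a cell, the extra colors are $(1,1)$ in the upper left cell, $(1,2)$ in the lower left, $(2,1)$ in the
upper right and $(1,1)$ in the lower right.

Suppose that $\mathbf c$ is a proper coloring from the lists, and consider the block of
$(\mathbf c(X),\mathbf c(Y),\mathbf c(Z))$. As $U_i$ and $W_i$ meet, one of them has color 1 and the
other has color 2. The left cells exclude the values $(1,1)$ and $(2,1)$ for
$(\mathbf c(U_1),\mathbf c(U_2))$. The right cells exclude the values $(2,1)$ and $(2,2)$ for
$(\mathbf c(U_2),\mathbf c(U_3))$. No color is left for $U_2$. \qed
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.65]
\draw[thick] (-.6,2) node[left]{$X$} --(4.6,2);
\draw[thick] (-.6,0) node[left]{$Y$} --(4.6,0);
\draw[thick] (-.6,-2) node[left]{$Z$} --(4.6,-2);
\foreach \x in {0,2,4}{\draw[pth] (\x,0)--(\x,2); \draw[pth] (\x,0)--(\x,-2);}
\foreach \x in {1,3}{\foreach \y in {1,-1}{
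\draw[pth,gray] (\x,\y)--++(1,0); \draw[pth,gray] (\x,\y)--++(-1,0);
\draw[pth,gray] (\x,\y)--++(0,1); \draw[pth,gray] (\x,\y)--++(0,-1);}}
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=.65]
\draw[thick] (-2,-2)--(-2,1.5) node[above]{$A$};
\draw[thick] (2,-2)--(2,1.5) node[above]{$B$};
\draw[pth] (-2,0)--(0,0);
\draw[pth] (-2,-1)--(0,-1)--(0,0);
\draw[pth] (0,0)--(2,0);
\draw[pth] (0,0)--(0,1)--(2,1);
\end{tikzpicture}
\caption{A block (left) and a link (right).}
\label{fig:gadgets}
\end{figure}

We end this section with the counterpart for four colors of the $\mathsf{NP}$-completeness of {\sc
3-Colorability} in $B_0$-CPG~\cite{deniz}.

\begin{theorem}
\label{thm:np}
{\sc 4-Colorability} is $\mathsf{NP}$-complete in $B_1$-CPG, even if a monotone one-bend representation
is given.
\end{theorem}

\begin{proof}
We use three gadgets. Each is attached to two or three vertical paths $A,B,C$, named from left to
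right, and is drawn inside an otherwise empty horizontal strip between them. Gadgets attached to a
common path receive disjoint strips, and the grid is refined as needed. All colorings use four colors.

A \textit{link} on $A,B$ consists of the four paths shown in Fig.~\ref{fig:gadgets}. They form a $K_4$,
two of them touch $A$, and the other two touch $B$. So a coloring of $A,B$ extends to the link if and
only if the two colors differ. Reflection in the line $y=x$ preserves monotonicity and gives a link on
two horizontal paths.

A \textit{triple} on $A,B,C$ contains links on $A,B$ and on $B,C$. It also contains horizontal paths
$S_1,S_2,S_3$ from $B$ to $C$, at increasing heights, and horizontal paths $R_1,R_3$ from $A$ to $B$,
where $R_i$ shares an endpoint with $S_i$. Finally, there are links on $R_1,R_3$, on $S_1,S_2$ and on
$S_2,S_3$. In a proper coloring only two colors are available for the paths $S_i$, so $S_1$ and $S_3$
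have the same color. This color differs from those of $B$, $R_1$ and $R_3$. As $A,B,R_1,R_3$ have
distinct colors, it is the color of $A$. Hence $A,B,C$ have distinct colors. Conversely, any three
distinct colors extend: give $S_1$ and $S_3$ the color of $A$, give $R_1$ the color of $C$, and give
$S_2$ and $R_3$ the fourth color.

A \textit{bridge} on $A,B,C$ uses five disjoint substrips, numbered from the bottom. Add a vertical path
$A'$ between $A$ and $B$ that spans substrips 1 to 4, and a vertical path $C'$ between $B$ and $C$ that
spans substrips 2 to 5. In the five substrips place, in this order, triples on
\[
(A',B,C),\quad (A,A',B),\quad (A',B,C'),\quad (B,C',C),\quad (A,B,C').
\]
They require exactly that $A',B,C'$ have distinct colors and that both $A$ and $C$ avoid these three
colors. So a coloring of $A,B,C$ extends to the bridge if and only if $A$ and $C$ have a common color,
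different from that of $B$.

We reduce from {\sc 3-Colorability} of planar graphs, which is $\mathsf{NP}$-complete~\cite{garey}.
By~\cite{tamassia}, a planar graph $H$ can be drawn in polynomial time, with integer coordinates of
polynomial size, so that its vertices are disjoint vertical segments, called \textit{bars}, and each
edge is a horizontal segment that joins the bars of its ends and meets no other bar. Extend every bar by
$\frac14$ at both ends, and add to the left a vertical path $Z$ spanning the whole height of the drawing.

For each integer height $r$ of the drawing, choose disjoint strips between the heights $r-\frac14$ and
$r+\frac14$: one for each edge at height $r$, and one more. In the strip of an edge, place a link on its
two bars. Let $B_1,\dots,B_m$ be the bars crossing the extra strip, from left to right. Add a vertical
path $Z_i$ spanning this strip just to the right of each $B_i$, put $Z_0=Z$, and place a bridge on
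$Z_{i-1},B_i,Z_i$ for $1\le i\le m$.

The representation has polynomial size, and all its paths are monotone with at most one bend. A coloring
of $Z$ and the bars extends to it if and only if the bars form a proper coloring of $H$ that avoids the
color of $Z$. So the contact graph is 4-colorable if and only if $H$ is 3-colorable. \qed
\end{proof}

\noindent\textit{Remark.} Together with~\cite{deniz}, this settles {\sc $q$-Colorability} for monotone
paths with at most $k$ bends. The problem is $\mathsf{NP}$-complete if $q=3$, or if $q=4$ and $k\ge1$, and
it is solvable in polynomial time in all other cases.

\section{Coloring CPG Graphs with Hooks}
\label{sec:hooks}

We now consider representations in which no four paths meet. Here we can either lower the bound of
Theorem~\ref{thm:main} for monotone paths, or add hooks without assuming that the representation is
sweepable.

\begin{theorem}
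\label{thm:hooks}
Let $G$ have a CPG representation with no point of type I. If every path is monotone, then $G$ is
4-choosable. If every path is monotone or a hook, then $G$ is 5-choosable.
\end{theorem}

\begin{proof}
Let $k=4$ if there is no hook and $k=5$ otherwise. Put $m(v)=k-2$ if $P_v$ is monotone and $m(v)=2$ if
$P_v$ is a hook. Let $\prec$ be the order of Lemma~\ref{lem:order}.

Consider an endpoint $p$. List the vertices whose paths contain $p$ as $v_1,\dots,v_j$, where $j\le3$,
with the old paths first and then the new ones in the order $\prec$. If two paths are old, then $p$ is
the terminal endpoint of at least one of them, and we take such a path as $P_{v_2}$. Write
$y_i=x_{v_i}$ and $m_i=m(v_i)$. We define a local polynomial $F_p$ according to the numbers of old and
new paths.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c@{\qquad}l@{\qquad}c@{\qquad}l}
 & \text{old} & \text{new} & F_p\\ \hline
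(1) & 1 & 0 & 1\\
(2) & 0 & 1 & y_1^{m_1}\\
(3) & 1 & 1 & \Delta_{0,m_2}(y_1,y_2)\\
(4) & 0 & 2 & y_1^{m_1}\Delta_{0,m_2}(y_1,y_2)\\
(5) & 2 & 0 & \Delta_{0,1}(y_1,y_2)\\
(6) & 2 & 1 & \Delta_{0,1,m_3}(y_1,y_2,y_3)\\
(7) & 1\text{ (monotone)} & 2 & y_2^{m_2}\Delta_{0,1,m_3}(y_1,y_2,y_3)\\
(8) & 1\text{ (hook)} & 2 &
(y_2-y_1)(y_3-y_1)\,y_2^{m_2-1}\bigl(y_3^{m_3-1}-y_2^{m_3-1}\bigr)
\end{array}
\]
A \textit{selection} is a choice of one monomial from each $F_p$. It is \textit{admissible} if all
exponents in the product of the chosen monomials are at most $k-1$.

\begin{Claim}
\label{cl:forced}
In an admissible selection, $x_v^{m(v)}$ divides the monomial chosen at each initial endpoint of $P_v$.
\end{Claim}

\noindent\textit{Proof.}
We use induction along $\prec$. Let $v=v_i$ be new at $p$. By Lemma~\ref{lem:order}(a) and the way the
vertices are listed, the claim holds for every $v_l$ with $l<i$. Put $\varepsilon_l=1$ if $P_{v_l}$ is
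monotone and $\varepsilon_l=0$ if it is a hook. The initial endpoints of $P_{v_l}$ already account for
an exponent of at least $k-1-\varepsilon_l$. So in the monomial chosen at $p$, the exponent of $y_l$ is at
most $\varepsilon_l$ if $P_{v_l}$ is old, and at most $m_l+\varepsilon_l$ if it is new.

In rows (2), (3), (4), (6) and (7), either $y_i^{m_i}$ is a factor of $F_p$, or $i=j$ and $m_i$ is the
largest exponent of the determinant. In the latter case, since $m_i\ge2$, the bounds above prevent this
exponent from going to any $y_l$ with $l<i$. Hence it goes to $y_i$.

In row (8) we have $k=5$ and $\varepsilon_1=0$, so $y_1$ does not occur. The chosen monomial is thus
$y_2^{m_2}y_3^{m_3}$ or $y_2^{m_2+m_3-1}y_3$, which settles the case $i=2$. If $i=3$, the second monomial
requires $m_3-1\le\varepsilon_2$. Then $P_{v_2}$ is monotone and $P_{v_3}$ is a hook, and this contradicts
Lemma~\ref{lem:order}(b) because $v_2\prec v_3$. \hfill$\diamondsuit$

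\medskip
By Claim~\ref{cl:forced}, the monomial chosen at $p$ by an admissible selection is the product of the
$y_i^{m_i}$ over the new paths, multiplied in rows (5), (6) and (7) by one further factor, which is $y_1$
or $y_2$. Let $t(p)=v_2$ in rows (5) and (6), let $t(p)=v_1$ in row (7), and let $o(p)$ be the other one
of $v_1,v_2$. In all three rows, $p$ is the terminal endpoint of $P_{t(p)}$. In row (7) this holds because
the new paths use the grid-edges above and to the right of $p$.

Let $\sigma$ be the selection of this form in which the further factor is always $x_{t(p)}$, and let $M$
be its product. In $M$, a monotone path has exponent at most $(k-2)+1$ and a hook has exponent 4. So
$\sigma$ is admissible.

Consider the digraph with an arc from $t(p)$ to $o(p)$ for each point $p$ of rows (5), (6) and (7). If
$P_{o(p)}$ is a hook, or has $p$ as its terminal endpoint, then no arc leaves $o(p)$. Otherwise the
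terminal endpoint of $P_{o(p)}$ is greater than that of $P_{t(p)}$. Hence the digraph has no directed
cycle. Any other selection with product $M$ is admissible, so it arises from $\sigma$ by replacing
$x_{t(p)}$ with $x_{o(p)}$ on a nonempty set of arcs. Since the product is unchanged, every vertex has
equal in-degree and out-degree in this set, which therefore contains a directed cycle. This is
impossible. So $\sigma$ is the only selection with product $M$, and $M$ is a monomial of $\prod_pF_p$.
Observation~\ref{obs:local} completes the proof. \qed
\end{proof}

\noindent\textit{Remark.} The first bound is tight. In the representation of $K_5$ in
Fig.~\ref{fig:examples}, delete one of the four paths that meet in the center. What remains is a monotone
representation of $K_4$ with no point of type I.

\medskip
A rotation turns any given one-bend shape into $\llcorner$, so we obtain the following.

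\begin{corollary}
If a one-bend CPG representation of $G$ has no point of type I and omits at least one of the shapes
$\llcorner$, $\ulcorner$, $\urcorner$, $\lrcorner$, then $G$ is 5-choosable.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} does not extend to all one-bend representations. If these are swept
from left to right, two paths $P_c$ and $P_d$ may end at the same interior point of a path $P_u$. Property
$(\ast)$ allows the factor $x_u^3x_c^3x_d^3$, and every monomial of its product with a local polynomial at
that point has an exponent of at least 5. We leave the following questions.

\begin{enumerate}
\item Is every $B_1$-CPG graph 5-colorable, as asked in~\cite{deniz}? Is it even 5-choosable?
\item Does the second statement of Theorem~\ref{thm:hooks} hold when points of type I are allowed?
\item Can the list colorings of Theorem~\ref{thm:main} be found in polynomial time?
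\end{enumerate}

\begin{thebibliography}{17}

\bibitem{aerts}
N.~Aerts and S.~Felsner.
Vertex contact representations of paths on a grid.
In {\em Proceedings of WG 2014}, pages 56--68. Springer, 2014.

\bibitem{alon}
N.~Alon.
Combinatorial Nullstellensatz.
{\em Combinatorics, Probability and Computing}, 8:7--29, 1999.

\bibitem{alontarsi}
N.~Alon and M.~Tarsi.
Colorings and orientations of graphs.
{\em Combinatorica}, 12:125--134, 1992.

\bibitem{asinowski}
A.~Asinowski, E.~Cohen, M.~C. Golumbic, V.~Limouzy, M.~Lipshteyn, and M.~Stern.
Vertex intersection graphs of paths on a grid.
{\em Journal of Graph Algorithms and Applications}, 16:129--150, 2012.

\bibitem{champseix}
N.~Champseix, E.~Galby, A.~Munaro, and B.~Ries.
CPG graphs: Some structural and hardness results.
{\em Discrete Applied Mathematics}, 290:17--35, 2021.

\bibitem{deniz}
Z.~Deniz, E.~Galby, A.~Munaro, and B.~Ries.
On contact graphs of paths on a grid.
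In {\em Proceedings of GD 2018}, LNCS 11282. Springer, 2018. arXiv:1803.03468.

\bibitem{esperet}
L.~Esperet, D.~Gon\c{c}alves, and A.~Labourel.
Coloring non-crossing strings.
{\em Electronic Journal of Combinatorics}, 23(4), 2016. arXiv:1511.03827.

\bibitem{garey}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified $\mathsf{NP}$-complete graph problems.
{\em Theoretical Computer Science}, 1:237--267, 1976.

\bibitem{guibas}
L.~J. Guibas and F.~F. Yao.
On translating a set of rectangles.
In {\em Proceedings of STOC 1980}, pages 154--160. ACM, 1980.

\bibitem{hlineny}
P.~Hlin\v{e}n\'y.
The maximal clique and colourability of curve contact graphs.
{\em Discrete Applied Mathematics}, 81:59--68, 1998.

\bibitem{juvan}
M.~Juvan, B.~Mohar, and R.~\v{S}krekovski.
Graphs of degree 4 are 5-edge-choosable.
{\em Journal of Graph Theory}, 32:250--264, 1999.

\bibitem{kozik}
J.~Kozik and B.~Podkanowicz.
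Schnyder woods and Alon--Tarsi number of planar graphs.
arXiv:2303.02683, 2023.

\bibitem{sun}
B.~Sun, S.-J. Xu, and Y.~Yang.
Resolving two open problems of planar $B_k$-CPG recognition: $k=0,1$.
arXiv:2610.05838, 2026.

\bibitem{tamassia}
R.~Tamassia and I.~G. Tollis.
A unified approach to visibility representations of planar graphs.
{\em Discrete \& Computational Geometry}, 1:321--341, 1986.

\bibitem{thomassen}
C.~Thomassen.
Every planar graph is 5-choosable.
{\em Journal of Combinatorial Theory, Series B}, 62:180--181, 1994.

\bibitem{voigt}
M.~Voigt.
List colourings of planar graphs.
{\em Discrete Mathematics}, 120:215--219, 1993.

\bibitem{zhu}
X.~Zhu.
The Alon--Tarsi number of planar graphs.
{\em Journal of Combinatorial Theory, Series B}, 134:354--358, 2019.

\end{thebibliography}

\end{document}
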